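# Free field realization of all unitary (super)conformal BMS models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all levels at which the quantum conformal BMS$_3$ algebra, or one of its $\mathcal N$-extended supersymmetric versions, is unitary with non-null supertranslations. There are exactly nine such models: five with $\mathcal N=0$, three with $\mathcal N=1$, one with $\mathcal N=2$ and none with $\mathcal N\ge3$. We realize all of them with free fields. The bosonic models are attached to the root systems $A_1,A_2,D_4,E_6,E_7$, and the BMS Ising model is the $A_1$ member. The $E_6$ member proves the last open case of a conjecture of Fasquel, the $c=2$ theory called CFT IV by Grumiller and Lovrekovic. The $D_4$ member is missing from their list of four candidates. We classify its unitary representations and find a continuous spectrum. The supersymmetric models include a supersymmetric BMS Ising model, made of the BMS free fermion and one chiral boson.

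## 1 Introduction

Free fields are often the shortest way to prove that a two dimensional conformal field theory is unitary. For the Virasoro algebra, positivity of the Gram matrix leaves a discrete list of central charges below one [1]. An explicit construction in a positive Hilbert space then shows that every entry occurs [2]. It is natural to ask for the same two steps when the symmetry is non-relativistic.

The symmetry of interest here is the BMS$_3$ algebra of three dimensional flat space [3],

$$
[L_n,L_m]=(n-m)L_{n+m}+\tfrac{c}{12}(n^3-n)\delta_{n+m,0},\quad [L_n,M_m]=(n-m)M_{n+m},\quad [M_n,M_m]=0,
\tag{1.1}
$$

written with $c_M=0$. Fuentealba et al. [4] enlarged it by superdilatations $J_n$ and super-special conformal transformations $K_n$, and also gave a classical $\mathcal N=1$ extension. Yu and Chen [5] realized the quantum algebra at $c=1$ with the BMS free fermion (see also [6]) and obtained the BMS Ising model. They asked whether there are further models of this kind, and whether the BMS Ising model has a supersymmetric version.

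The bosonic algebra is the subregular $W$-algebra of $\mathfrak{sp}_4$. It depends on the level $k$ of $J$. Fasquel [7] studied its rational admissible levels and conjectured unitarity at $k=\frac14,\frac13,\frac23,\frac34$. Fasquel and Nakatsuka [8] proved three of these cases. Recently Grumiller and Lovrekovic [9] stated that these four are the only candidates. They singled out $k=\frac23$ as a key open question and also left the supersymmetric case open. Kac, Möseneder Frajria and Papi [10] proved a general theorem which implies that the bosonic algebra has finitely many unitary levels, and they found the unitary levels of the subregular algebra of $\mathfrak{sl}_4$.

In this work we solve the problem for every $\mathcal N$ and every complex non-critical level. Let $\mathfrak B_{\mathcal N,k}$ be the $\mathcal N$-extended algebra with all null states removed, as defined in section 2.

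**Main result.** *The algebra $\mathfrak B_{\mathcal N,k}$ is unitary with $M\neq0$ if and only if $(\mathcal N,k)$ appears in the following table. In each case it is generated by explicit vertex operators of free bosons.*

| $\mathcal N$ | $k$ | $c$ | root system | earlier status |
|---|---|---|---|---|
| 0 | 1/4 | 1 | $A_1$ | BMS Ising model [5], unitary [8] |
| 0 | 1/3 | 3/2 | $A_2$ | unitary [8] |
| 0 | 1/2 | 2 | $D_4$ | absent from [9] |
| 0 | 2/3 | 2 | $E_6$ | conjectured [7], open in [9] |
| 0 | 3/4 | 13/7 | $E_7$ | unitary [8] |
| 1 | 1/4 | 2 | $A_1^3$ | open |
| 1 | 5/12 | 15/7 | $A_5$ | open |
| 1 | 1/2 | 2 | $D_6$ | open |
| 2 | 1/4 | 2 | $A_1$ and one more boson | open |

The condition $M\ne0$ says that the supertranslations do not decouple, so that the model is a BMS theory.

Two ingredients have earlier origins. Constraining such algebras through powers of a charged generator goes back to Arakawa [11]. For $\mathcal N=0$ the zeros of our norm formula already occur in the spectral flow analysis of [7, 9]. Sums of vertex operators on a root lattice rescaled by $\sqrt2$ were used for parafermions in [12], and our stress tensor is built from the Virasoro vector of Dong, Li, Mason and Norton [13].

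### Outline of the paper

In section 2 we recall the algebras and put their operator product expansions (OPEs) in a convenient form. In section 3 we show that unitarity allows at most nine models. In section 4 we construct all nine. In section 5 we describe some of the new ones in more detail. Appendix A derives the OPEs used in section 2.

## 2 Review of the (super)conformal BMS algebra

### 2.1 Basics

We define the universal algebra as the quantum Drinfeld–Sokolov reduction of $\mathfrak{osp}(\mathcal N|4)$ at level $\kappa$, with respect to the subregular $\mathfrak{sl}_2\subset\mathfrak{sp}_4$. For $\mathcal N=0$ this is the algebra of [5, 7, 9]. For $\mathcal N=1$ it is the quantum version of the superalgebra of [4]. We write

$$
k=\kappa+2-\tfrac{\mathcal N}4,\qquad \tau=\kappa+h^\vee=k+1-\tfrac{\mathcal N}4,
$$

and exclude the critical level $\tau=0$.

By the structure theorem of Kac and Wakimoto [14, 15], the algebra is freely generated by the following fields. This means that ordered monomials in their creation modes form a basis of the vacuum module.

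- The stress tensor $T$, a current $J$, and $\mathfrak{so}(\mathcal N)$ currents $R$ commuting with $J$.
- Fermionic $\mathfrak{so}(\mathcal N)$ vectors $Q^a,S^a$ of weight $\frac32$ and $J$-charges $\frac12,-\frac12$.
- Bosonic singlets $M,K$ of weight $2$ and $J$-charges $1,-1$.

All generators other than $T$ are Virasoro primaries. The current $J$ has level $k$. A current $X\in\mathfrak{so}(\mathcal N)$ has level $\frac12k_R\,\mathrm{tr}X^2$, with the trace in the vector representation. The general formulas of [14, 15], evaluated in appendix A, give

$$
k_R=2-\tfrac{\mathcal N}2-2k,\qquad c=\frac{(\mathcal N-4)(\mathcal N-5)\,\kappa}{2\tau}-12\kappa-6-\mathcal N .
\tag{2.1}
$$

The algebra $\mathfrak B_{\mathcal N,k}$ is the unique simple quotient of the universal one.

We call the algebra unitary if its vacuum module has a positive definite inner product with two properties. First, $L_n^\dagger=L_{-n}$. Second, each quasi-primary $A$ has a conjugate quasi-primary $A^*$ of the same weight, with $A_n^\dagger=A^*_{-n}$. This is the notion used in [7–10], and our models will have $M^*=K$. The other reality condition discussed in [5], $M^*=M$, cannot be positive because it gives $M$ zero norm.

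### 2.2 Operator product expansions

Counting weights and charges shows that the products $MM$, $KK$, $QM$ and $SK$ are regular. It also leaves a single pole in $QQ$ and $SS$, which we normalize as

$$
\{Q^a_r,Q^b_s\}=2\delta^{ab}M_{r+s},\qquad \{S^a_r,S^b_s\}=2\delta^{ab}K_{r+s}.
\tag{2.2}
$$

The other OPEs will be needed only for $\mathcal N\le2$. For $\mathcal N=2$ we use fields $Q^\pm,S^\pm$ of charge $\pm1$ under the single current $R$, which has level $k_R$. Then $\{Q_r^+,Q_s^-\}=2M_{r+s}$ and $\{S_r^+,S_s^-\}=2K_{r+s}$, while two supercurrents of equal $R$-charge have regular OPE. For $\mathcal N=1$ we set $Q^\pm=Q$ and $S^\pm=S$.

Assume $k\neq0$, and also $k_R\ne0$ if $\mathcal N=2$. Define

$$
\tilde T=T-\frac{JJ}{2k}-\delta_{\mathcal N,2}\frac{RR}{2k_R},\qquad E_q(x)=\exp\Big(\frac qk\sum_{n>0}\frac{J_{-n}x^n}{n}\Big).
$$

The field $\tilde T$ commutes with $J$, and with $R$ when $\mathcal N=2$. Its modes $\tilde L_n$ obey a Virasoro algebra. For $\mathcal N=0,1,2$ its central charge is, respectively,

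$$
\tilde c=\frac{3(4k-1)(1-k)}{k+1},\qquad \tilde c=\frac{(12k-1)(3-4k)}{4k+3},\qquad \tilde c=-\frac{(4k-1)(6k-1)}{2k+1}.
\tag{2.3}
$$

Let $\sim$ denote equality of singular terms. For $\mathcal N=0$ the remaining OPE is

$$
M(x)|K\rangle\sim x^{-4}E_1(x)\Big[a+b\big(x^2\tilde L_{-2}+\tfrac12x^3\tilde L_{-3}\big)\Big]|0\rangle,\qquad a=3k^2(1-k),\quad b=k(k+1).
\tag{2.4}
$$

For $\mathcal N=1,2$ one has

$$
Q^\pm(x)|S^\mp\rangle\sim x^{-3}E_{1/2}(x)F^\pm(x)\big[a+b\,x^2\tilde L_{-2}\big]|0\rangle,\qquad a=2kk_R,\quad b=\tau .
\tag{2.5}
$$

Here $F^\pm=\exp\big(\pm k_R^{-1}\sum_{n>0}R_{-n}x^n/n\big)$ for $\mathcal N=2$. For $\mathcal N=1$ we have $F^\pm=1$, and $k_R$ is just the number in (2.1). Both formulas are derived in appendix A.

For $\mathcal N=1,2$ these relations fix all other OPEs. By (2.2) each mode of $M$ is an anticommutator of modes of $Q$, and likewise for $K$ and $S$. The products $MS$ and $KQ$ therefore follow from (2.5), and $MK$ follows from $KQ$ and (2.5).

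Let $w$ be a state annihilated by the positive modes of $T$ and of the currents. Suppose it has $J$-charge $q$, no $R$-charge, and $\tilde L_0$ eigenvalue $\tilde\Delta$. The zero mode of the field of $E_{q'}(x)|0\rangle$ acts on $w$ as $(1+x)^{qq'/k}$. The zero modes of $\tilde T$ and $\partial\tilde T$ act as $\tilde\Delta$ and $-2\tilde\Delta$. For $\mathcal N=0$ the usual contour formula then gives

$$
\begin{aligned}
[M_m,K_{-m}]\,w&=\operatorname{Res}_x\frac{(1+x)^{p+1}}{x^4}\big[a+b\tilde\Delta x^2(1-x)\big]\,w\\
&=p\Big[\tfrac a6(p^2-1)+b\tilde\Delta\Big]w,\qquad p=m+\tfrac qk .
\end{aligned}
\tag{2.6}
$$

For $\mathcal N=1,2$ the same computation gives

$$
\{Q^\pm_m,S^\mp_{-m}\}\,w=\Big[\tfrac a2\big(p^2-\tfrac14\big)+b\tilde\Delta\Big]w,\qquad p=m+\tfrac q{2k}.
\tag{2.7}
$$

## 3 Constraints from unitarity

### 3.1 A tower of supertranslation states

In the universal algebra, consider the states

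$$
v_j=(M_{-2})^j|0\rangle,\qquad j=0,1,2,\dots
$$

and the grading $D=L_0-2J_0$. Among the creation modes, $M_{-2}$ preserves $D$, the modes $Q^a_{-3/2}$ raise it by $\frac12$, and all others raise it by at least $1$. Hence $D\geq0$. The $v_j$ span the space $D=0$, and the $Q^a_{-3/2}v_j$ span the space $D=\frac12$.

Every mode that lowers $D$ must annihilate $v_j$. This includes the positive modes of $T,J,R$, as well as $Q_{-1/2}$ and $S_{3/2}$. So $v_j$ is a state of the type $w$ above, with

$$
q=j,\qquad \tilde\Delta_j=\frac{j(4k-j)}{2k}.
\tag{3.1}
$$

Since $K_2$ preserves $D$, we have $K_2v_j=P(j)v_{j-1}$ for some number $P(j)$. We now show that, for $\mathcal N=0,1,2$,

$$
P(j)=\tfrac14\,j\,\big(j-k-\tfrac{\mathcal N}4\big)\big(j-3k-1+\tfrac{\mathcal N}4\big)\big(j-4k-1\big).
\tag{3.2}
$$

Take first $\mathcal N=0$. The difference $P(j+1)-P(j)$ is the eigenvalue of $-[M_{-2},K_2]$ on $v_j$. With $u=j-2k$, equation (2.6) gives

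$$
P(j+1)-P(j)=u^3-\tfrac12k(5k+3)\,u .
$$

The right side of (3.2) can be written as

$$
\tfrac14\Big[(u-\tfrac12)^2-(2k+\tfrac12)^2\Big]\Big[(u-\tfrac12)^2-(k+\tfrac12)^2\Big].
$$

It satisfies this recursion and vanishes at $j=0$, which proves the claim.

Next take $\mathcal N=1,2$. By (2.7), the operators $\{Q^\pm_{-1/2},S^\mp_{1/2}\}$ and $\{Q^\pm_{-3/2},S^\mp_{3/2}\}$ act on $v_j$ with eigenvalues

$$
s_j=j\big(3k+1-\tfrac{\mathcal N}4-j\big),\qquad t_j=(4k-j)\big(j+1-k-\tfrac{\mathcal N}4\big),
$$

respectively. The state $S^+_{1/2}v_j$ has $D=\frac12$, so its charges force it to be a multiple of $Q^+_{-3/2}v_{j-1}$. Acting on both states with $Q^-_{-1/2}$ gives $s_jv_j$ and $2v_j$. Hence $S^+_{1/2}v_j=\frac12s_j\,Q^+_{-3/2}v_{j-1}$, and

$$
2K_2v_j=S^-_{3/2}S^+_{1/2}v_j=\tfrac12s_jt_{j-1}\,v_{j-1}.
$$

This is again (3.2).

### 3.2 The allowed levels

Suppose that $\mathfrak B_{\mathcal N,k}$ is unitary and $M\ne0$. By (2.2) the $Q^a$ are nonzero. The weight one space therefore acts faithfully, through its zero modes, on the span of $M$ and the $Q^a$.

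We first show that the levels are positive. The operator $J_0$ commutes with the zero mode of every current, in particular with $J_0^\dagger$. It is thus normal with real spectrum, hence Hermitian. Faithfulness gives $J^*=J$, so $k=\|J\|^2>0$.

The subspace $\mathfrak{so}(\mathcal N)$ consists of the currents with $\langle M|X_0|M\rangle=0$, so it is closed under $*$. For $\mathcal N\ge2$ it contains some $X=X^*\ne0$. On the vector representation $X_0$ is diagonalizable, with real eigenvalues that are not all zero. Then $0<\|X\|^2=\frac12k_R\,\mathrm{tr}X^2$ gives $k_R>0$.

It follows that $\tilde T$ is Hermitian, and

$$
\|\tilde L_{-1}v_j\|^2=2\tilde\Delta_j\|v_j\|^2 .
$$

By (3.1), $v_j$ must vanish for $j>4k$. Since $v_1=|M\rangle\neq0$, we obtain $k\geq\frac14$.

There is also an upper bound. For $\mathcal N\ge2$, the inequality $k_R>0$ reads $k<1-\mathcal N/4$. For $\mathcal N=0,1$ we use $\tilde c=2\|\tilde T\|^2\ge0$, which by (2.3) gives $k\le1-\mathcal N/4$. Equality would force $\tilde T=0$, although $\tilde\Delta_1\ne0$ at that level. So in every case

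$$
\tfrac14\le k<1-\tfrac{\mathcal N}4 .
\tag{3.3}
$$

This excludes all $\mathcal N\ge3$.

Finally, let $j\ge2$ be the first index with $v_j=0$. Then $P(j)v_{j-1}=K_2v_j=0$, so $P(j)=0$. By (3.3) the factor $j-k-\mathcal N/4$ is positive. Hence $4k$ or $3k-\mathcal N/4$ is a positive integer. In the range (3.3) the solutions are:

- $\mathcal N=0$: $k=\frac14,\frac13,\frac12,\frac23,\frac34$.
- $\mathcal N=1$: $k=\frac14,\frac5{12},\frac12$.
- $\mathcal N=2$: $k=\frac14$.

This proves the "only if" part of the main result. No admissibility or rationality was assumed. The level $k=\frac12$ at $\mathcal N=0$ is not admissible, which is why it does not appear in a list drawn from the admissible levels.

The exclusion extends beyond the vacuum. By Theorem 1.1 of [10], a conformal vertex algebra with an invariant Hermitian form is unitary if it has one nonzero unitary positive energy module. So at any other level where $M$ is not null, there is no unitary positive energy representation at all.

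For $\mathcal N=0$ we can also treat the case $M=0$. The leading coefficient $3k^2(1-k)$ of the $MK$ product must then vanish. At $k=0$ we have $c=-2$, which is not unitary. At $k=1$ the algebra reduces to the $u(1)$ current [8]. Together with section 4, this shows that the subregular $W$-algebra of $\mathfrak{sp}_4$ is unitary exactly at

$$
\kappa=-\tfrac74,\ -\tfrac53,\ -\tfrac32,\ -\tfrac43,\ -\tfrac54,\ -1 .
$$

## 4 Free field realization

### 4.1 Root systems and vertex operators

Let $\Phi$ be a simply laced root system, with roots of squared length $2$. Let $\varpi$ be a minuscule fundamental weight, so that $(\alpha,\varpi)\in\{0,\pm1\}$ for every root. Write $\Phi_0$ and $\Phi_1$ for the roots with $(\alpha,\varpi)=0$ and $1$. Let $r$ and $h$ be the rank and the Coxeter number of $\Phi_0$.

We choose a set $\Sigma$ of $d$ vectors as follows.

- For $\mathcal N=0$, take $\Phi=A_1,A_2,D_4,E_6,E_7$ and $\Sigma=\Phi_1$.
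- For $\mathcal N=1$, take $\Phi=A_1^3,A_5,D_6$ with the self-dual minuscule representations $(\mathbf2,\mathbf2,\mathbf2)$, $\mathbf{20}$, $\mathbf{32}$, and let $\varpi$ belong to the first node. All weights have squared length $\frac32$ and $(\mu,\varpi)=\pm\frac12$. Let $\Sigma$ be the half with $(\mu,\varpi)=\frac12$.

In each case $\Sigma$ is one orbit of the Weyl group $W_0$ of $\Phi_0$. Moreover $(\mu,\gamma)\in\{0,\pm1\}$ for $\mu\in\Sigma$ and $\gamma\in\Phi_0$. Put $\Delta=|\mu|^2$ and $q=(\mu,\varpi)$, and let $\bar\mu$ be the projection of $\mu$ orthogonal to $\varpi$. The data are listed below, and the last three columns will be derived shortly.

| $\mathcal N$ | $\Phi$ | $\Phi_0$ | $d$ | $h$ | $\lvert\bar\mu\rvert^2$ | $k$ | $\tilde c$ | $b/a$ |
|---|---|---|---|---|---|---|---|---|
| 0 | $A_1$ | $\emptyset$ | 1 | – | 0 | 1/4 | 0 | – |
| 0 | $A_2$ | $A_1$ | 2 | 2 | 1/2 | 1/3 | 1/2 | 2 |
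| 0 | $D_4$ | $A_3$ | 6 | 4 | 1 | 1/2 | 1 | 2 |
| 0 | $E_6$ | $D_5$ | 16 | 8 | 5/4 | 2/3 | 1 | 5/2 |
| 0 | $E_7$ | $E_6$ | 27 | 12 | 4/3 | 3/4 | 6/7 | 28/9 |
| 1 | $A_1^3$ | $A_1^2$ | 4 | 2 | 1 | 1/4 | 1 | 2 |
| 1 | $A_5$ | $A_4$ | 10 | 5 | 6/5 | 5/12 | 8/7 | 21/10 |
| 1 | $D_6$ | $D_5$ | 16 | 8 | 5/4 | 1/2 | 1 | 5/2 |

In the first row $\tilde T=0$ throughout, and the formulas involving $r$ and $h$ are not needed.

We will use the first three moments of $\Sigma$. For every $\lambda\perp\varpi$,

$$
\sum_\mu\bar\mu=0,\qquad \sum_\mu(\bar\mu,\lambda)^2=\nu|\lambda|^2\ \ \text{with}\ \ \nu=\frac{d|\bar\mu|^2}{r},\qquad \sum_\mu(\bar\mu,\lambda)^3=0\ \ \text{if }\mathcal N=0 .
\tag{4.1}
$$

The first two identities follow from $W_0$ invariance, and for $A_1^2$ directly from $\bar\mu=\frac12(\pm\alpha_2\pm\alpha_3)$. The third holds for $\Phi_0=A_1,A_3$ because these orbits are symmetric under $\bar\mu\to-\bar\mu$. It holds for $\Phi_0=D_5,E_6$ because their Weyl groups have no invariant of degree three.

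Now introduce free bosons, with currents $\lambda(x)$ and vertex operators $V_\mu(x)$ normalized by

$$
[\lambda_n,\lambda'_m]=2n(\lambda,\lambda')\delta_{n+m,0},\qquad
V_\mu(x)|\mu'\rangle=x^{2(\mu,\mu')}\exp\Big(\sum_{n>0}\frac{\mu_{-n}x^n}{n}\Big)|\mu+\mu'\rangle .
\tag{4.2}
$$

The momenta lie in the lattice generated by $\Phi$ and $\Sigma$. This is the usual lattice theory, with the lattice rescaled by $\sqrt2$, and $V_\mu$ has weight $|\mu|^2$.

No cocycle factors are needed. On the generators of the lattice, the integer $2(\mu,\mu')$ is odd exactly when both operators have half-integer weight. The Fock space has its standard positive inner product, with $\lambda^*=\lambda$ for real $\lambda$ and $V_\mu^*=V_{-\mu}$.

### 4.2 The currents

Let $T_\perp=\frac14\sum_ie_ie_i$ be the free stress tensor of the bosons orthogonal to $\varpi$, where the $e_i$ form an orthonormal basis. We define

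$$
J=\tfrac12\varpi,\qquad \tilde T=\frac1{h+2}\Big(2T_\perp+\sum_{\gamma\in\Phi_0}V_\gamma\Big),\qquad T=\frac{JJ}{2k}+\tilde T,
\tag{4.3}
$$

$$
A=\sum_{\mu\in\Sigma}V_\mu,\qquad A^*=\sum_{\mu\in\Sigma}V_{-\mu}.
\tag{4.4}
$$

The current $J$ has level $k=\frac12|\varpi|^2$, and $A$ has charge $q$.

Dong, Li, Mason and Norton [13] showed that $\tilde T$ and $T'=T_\perp-\tilde T$ are commuting Virasoro fields, and that $\tilde T$ has central charge $2r/(h+2)$. For $A_1^2$ one applies this to each factor. This gives the columns $k$ and $\tilde c$ of the table, and they satisfy (2.3).

We must check that $A$ is primary of weight $\Delta$ for $T$. The zero mode of $V_\gamma$ sends $|\mu\rangle$ to $|\mu+\gamma\rangle$ if $(\mu,\gamma)=-1$, and to zero otherwise. The number of $\gamma\in\Phi_0$ with $(\mu,\gamma)=1$ is $\frac12\sum_\gamma(\bar\mu,\gamma)^2=h|\bar\mu|^2$. Therefore

$$
\tilde L_0|A\rangle=\frac{2|\bar\mu|^2+h|\bar\mu|^2}{h+2}\,|A\rangle=|\bar\mu|^2|A\rangle,\qquad L_0'|A\rangle=0 .
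$$

Since $T'$ is Hermitian, positivity gives $L'_n|A\rangle=0$ for all $n\ge-1$. So $T'$ has regular OPE with $A$. The field $T$ then acts on $A$ as the full free stress tensor does, for which $A$ is primary of weight $\Delta$. The same holds for $A^*$.

### 4.3 Operator product expansion

For $\mu,\mu'\in\Sigma$, the product $V_\mu(x)|{-\mu'}\rangle$ starts at the power $x^{-2\Delta+|\mu-\mu'|^2}$. The difference $\mu-\mu'$ lies in the root lattice of $\Phi_0$, and $2\Delta\le4$. So there is a pole only if $\mu=\mu'$ or if $\mu-\mu'$ is a root $\gamma\in\Phi_0$. For a given $\gamma$, the second case occurs exactly when $(\mu,\gamma)=1$.

As a current, $\mu=\frac qkJ+\bar\mu$. Setting $\mathcal E_\mu=\exp\big(\sum_{n>0}\bar\mu_{-n}x^n/n\big)$, we find

$$
A(x)|A^*\rangle\sim x^{-2\Delta}E_q(x)\Big[\sum_{\mu}\mathcal E_\mu|0\rangle+x^2\sum_{\gamma\in\Phi_0}\ \sum_{(\mu,\gamma)=1}\mathcal E_\mu|\gamma\rangle\Big].
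\tag{4.5}
$$

The bracket is needed through order $x^3$ for $\mathcal N=0$, and through order $x^2$ for $\mathcal N=1$.

By (4.1), the first sum in the bracket is

$$
d\,|0\rangle+2\nu\big(x^2+\tfrac12x^3\partial\big)|T_\perp\rangle .
$$

In the second sum, the condition $(\mu,\gamma)=1$ can be imposed by inserting $\frac12[(\bar\mu,\gamma)^2+(\bar\mu,\gamma)]$. Then (4.1) gives

$$
\sum_{(\mu,\gamma)=1}1=\nu,\qquad\text{and for }\mathcal N=0,\qquad \sum_{(\mu,\gamma)=1}\bar\mu=\tfrac\nu2\,\gamma .
$$

Since $\gamma_{-1}|\gamma\rangle=\partial|\gamma\rangle$, the second term of the bracket is $\nu(x^2+\frac12x^3\partial)\sum_\gamma|\gamma\rangle$. The two contributions combine into $\tilde T$:

$$
A(x)|A^*\rangle\sim d\,x^{-2\Delta}E_q(x)\Big[1+\frac{(h+2)|\bar\mu|^2}{r}\big(x^2\tilde L_{-2}+\tfrac12x^3\tilde L_{-3}\big)\Big]|0\rangle .
\tag{4.6}
$$

The coefficient $(h+2)|\bar\mu|^2/r$ is the last column of the table. In every row where it is defined, it equals the ratio $b/a$ required by (2.4) or (2.5). That ratio is

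$$
\frac{k+1}{3k(1-k)}\quad(\mathcal N=0),\qquad \frac{k+3/4}{k(3-4k)}\quad(\mathcal N=1).
$$

Also $a>0$ in every row, so we can normalize the fields as follows.

**The case $\mathcal N=0$.** We set

$$
M=\sqrt{a/d}\;A,\qquad K=M^* .
\tag{4.7}
$$

Then (4.6) is (2.4). Any two roots in $\Phi_1$ have $(\alpha,\alpha')\ge0$, since otherwise their sum would be a root of charge $2$. Hence $MM$ and $KK$ are regular.

**The case $\mathcal N=1$.** We set

$$
Q=\sqrt{a/d}\;A,\qquad S=Q^* .
\tag{4.8}
$$

Then (4.6) is (2.5). For $\mu,\mu'\in\Sigma$ we have $2(\mu,\mu')\in\{3,1,-1\}$, and the last value occurs exactly when $\mu+\mu'\in\Phi_1$. So $QQ$ has only a simple pole, and (2.2) holds with

$$
M=\frac{ma}{2d}\sum_{\alpha\in\Phi_1}V_\alpha,\qquad K=M^* .
$$

Here $m=4,6,8$ in the three cases counts the ordered pairs with a given sum.

The product $QM$ is regular. Indeed, $(\mu,\alpha)<0$ with $\alpha\in\Phi_1$ would produce a weight $\mu+\alpha$ of charge $\frac32$. The product $MM$ is regular as before, and the conjugate products $SK$ and $KK$ follow.

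As a check, these expressions give $\|M\|^2=\frac1{16},\frac5{36},\frac5{32}$. These are the values of $P(1)$ in (3.2).

**The case $\mathcal N=2$.** Take two bosons with orthogonal vectors $\alpha,e$, where $|\alpha|^2=2$ and $|e|^2=1$. Put $\mu_\pm=\frac\alpha2\pm e$ and

$$
J=\tfrac14\alpha,\quad R=\tfrac12e,\quad Q^\pm=\tfrac12V_{\mu_\pm},\quad S^\mp=\tfrac12V_{-\mu_\pm},\quad M=\tfrac18V_\alpha,\quad K=\tfrac18V_{-\alpha}.
\tag{4.9}
$$

Let $T$ be the free stress tensor. Then $k=\frac14$, $k_R=\frac12$, $c=2$ and $\tilde T=0$. We have $2(\mu_\pm,\mu_\pm)=3$, $2(\mu_+,\mu_-)=-1$ and $2(\mu_\pm,\alpha)=2$. So (4.2) gives the relations of section 2.2 directly, including (2.5) with $a=\frac14$.

### 4.4 Identification with the simple algebra

In each of the nine cases, let $U$ be the algebra generated by the fields just constructed. They satisfy all the OPEs of section 2.2. A freely generated vertex algebra is the universal algebra with its given OPEs [17]. Hence $U$ is a quotient of the universal algebra of section 2.1.

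The generators are quasi-primary and their span is closed under $*$. So $U$ inherits a unitary structure from the Fock space.

It remains to see that $U$ is simple. Let $v\neq0$ be a homogeneous state in an ideal, and write $v=O|0\rangle$ with $O$ a polynomial in modes of the generators. Then $O^\dagger v=\|v\|^2|0\rangle$ also lies in the ideal, so the ideal is all of $U$.

Therefore $U\cong\mathfrak B_{\mathcal N,k}$. It is unitary and has $M\ne0$, which completes the proof of the main result.

## 5 The new BMS models

### 5.1 The supersymmetric BMS Ising model

Each model defines fields on the plane through

$$
\mathcal O(x,y)=e^{yM_{-1}}\,\mathcal O(x)\,e^{-yM_{-1}} .
$$

These are polynomials in $y$. Indeed, $M_{-1}$ raises both the weight and the charge by one, while unitarity requires $L_0\geq J_0^2/2k$. The same bound makes $M_0$ nilpotent at each weight, so all boost charges vanish.

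For $\Phi=A_1$, put $\psi_0=V_{\alpha/2}$ and $\psi_1=V_{-\alpha/2}$. Rescale $M$ to $\frac12V_\alpha$, and $K$ by the inverse factor. Then (4.2) gives

$$
J=\tfrac12\psi_0\psi_1,\qquad M=-\tfrac12\psi_0\partial\psi_0,\qquad \psi_1(x,y)=\psi_1(x)+y\,\partial\psi_0(x).
$$

This is the BMS free fermion of [5, 6] in bosonized form.

For $\Phi=A_1^3$, the field $\chi=\frac12\sum V_{(\pm\alpha_2\pm\alpha_3)/2}$ is a Hermitian current of level one that commutes with these fermions. Up to normalization, (4.8) becomes

$$
Q=\psi_0\,\chi,\qquad S=\psi_1\,\chi,\qquad T=T_{\rm fermion}+\tfrac12\chi\chi .
\tag{5.1}
$$

The fields $J,M,K$ are those of the BMS Ising model. Thus the BMS free fermion and one chiral boson realize the supersymmetric BMS Ising model proposed in [5].

The $\mathcal N=2$ model (4.9) has the same form, with $\chi$ replaced by the charged $\widehat{\mathfrak{su}}(2)_1$ currents $V_{\pm e}$. By (3.3) there is no unitary model with more supersymmetry.

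### 5.2 The $E_6$ model with two bosons

The model at $\mathcal N=0$, $k=\frac23$ has a smaller realization, which gives a second proof of its unitarity. Take the standard vertex algebra of the even lattice with

$$
\beta_\pm^2=4,\qquad \beta_+\cdot\beta_-=-1,
$$

now without the rescaling by $\sqrt2$. Let $T$ be its stress tensor, with $c=2$, and set

$$
J=\tfrac13(\beta_++\beta_-),\qquad M\propto e^{\beta_+}+e^{\beta_-},\qquad K=M^* .
\tag{5.2}
$$

Then $k=\frac23$. Because $\beta_+\cdot\beta_-$ is odd, the cocycle factors of $e^{\beta_+}$ and $e^{\beta_-}$ anticommute. The two simple poles in $MM$ therefore cancel.

The cross terms in $MK$ are regular. For the diagonal terms, write $\beta_\pm=J/k\pm\sqrt{5/2}\,\chi$, with $\chi$ a current of level one and $\tilde T=\frac12\chi\chi$. Odd powers of $\chi$ cancel, and we obtain (2.4) with $b/a=\frac52$, as required. The argument of section 4.4 then applies unchanged.

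### 5.3 The spectrum of the $D_4$ model

At $\mathcal N=0$, $k=\frac12$, the vector $\varpi$ has unit length. The fields $J,V_{\pm\varpi}$ generate $\widehat{\mathfrak{su}}(2)_1$, and (4.7) takes the form

$$
M\propto V_\varpi\,\chi,\qquad K\propto V_{-\varpi}\,\chi,\qquad \tilde T=\tfrac12\chi\chi,
\tag{5.3}
$$

where $\chi=6^{-1/2}\sum_\mu V_{\bar\mu}$ is a current of level one.

We now classify the irreducible unitary highest-weight representations. Their ground states are $w,M_0w,\dots,M_0^{n-1}w$ with $K_0w=0$. The representation is fixed by the weight $\Delta$ and the charge of $w$ [7]. The complete list is the following.

| $n$ | charges of the ground states | $\Delta$ |
|---|---|---|
| 1 | $0$ | any $\Delta\ge0$ |
| 1 | $\frac14$, or $-\frac14$ | $\frac18$ |
| 1 | $\frac12$, or $-\frac12$ | $\frac14$ |
| 2 | $\{-\frac12,\frac12\}$ | any $\Delta>\frac14$ |
| 2 | $\{-\frac14,\frac34\}$, or $\{-\frac34,\frac14\}$ | $\frac58$ |
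| 3 | $\{-1,0,1\}$ | $1$ |

We first show that nothing else occurs. The state $v_2$ is nonzero by (3.2) and has $\tilde\Delta_2=0$, so it is a multiple of $|2\varpi\rangle$. The algebra thus contains the rank one lattice algebra generated by $V_{\pm2\varpi}$.

Every representation is a sum of modules of this lattice algebra. Consequently all charges lie in $\frac14\mathbb Z$. Moreover, a state with charge and weight $(q,\Delta)$ is accompanied by states with

$$
\big(q\pm2,\ \Delta-q^2+(q\pm2)^2\big).
\tag{5.4}
$$

Ground states therefore have $|q|\le1$, and $n\le3$. Unitarity also requires $\Delta\ge q^2$.

On a ground state, (2.6) gives $[M_0,K_0]=\frac q8(12\Delta-1-8q^2)$. This commutator is traceless on the space of ground states. If $\bar q$ is their mean charge, we get

$$
\bar q\,\big[12\Delta-1-8\bar q^2-2(n^2-1)\big]=0 .
\tag{5.5}
$$

There are three cases.

- **$n=1$.** Either $\bar q=0$ or $12\Delta=1+8\bar q^2$. In the second case $\Delta\ge\bar q^2$ leaves $|\bar q|=\frac14,\frac12$.
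- **$n=2$.** Here $|\bar q|\le\frac12$. For $\bar q=0$ we need $\|M_0w\|^2=\frac1{16}(12\Delta-3)\|w\|^2>0$. For $|\bar q|=\frac14$, (5.5) gives $\Delta=\frac58$. For $|\bar q|=\frac12$ it gives $\Delta=\frac34$, which violates $\Delta\geq q^2$ on the state with $|q|=1$.
- **$n=3$.** The charges are $-1,0,1$. Let $w'$ be the state of charge $1$. If $M_{-1}w'$ were nonzero, (5.4) would give a state of weight $\Delta-3$. Hence $[M_{-1},K_1]w'=0$. Equation (2.6) with $p=1$ then gives $\tilde\Delta=0$, that is $\Delta=1$.

Conversely, every entry occurs in a positive Fock space.

Let $\chi_0$ have a real eigenvalue $\eta$. The spin $0$ module of $\widehat{\mathfrak{su}}(2)_1$ then gives the neutral singlet with $\Delta=\eta^2/2$. The spin $\frac12$ module gives the doublet with $\Delta=\frac14+\eta^2/2$, which splits into two singlets at $\eta=0$.

The fields (5.3) are even under the simultaneous sign change of $\chi$ and $V_{\pm\varpi}$. The odd part of the vacuum sector starts with $|{\pm\varpi}\rangle$ and $\chi_{-1}|0\rangle$, which form the triplet.

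Finally, take $\chi$ and $V_{\pm\varpi}$ antiperiodic. The charges then lie in $\pm\frac14+\mathbb Z$, and the twist field of $\chi$ adds $\frac1{16}$ to the weight. The even part gives the singlets with $\Delta=\frac18$. The odd part gives the doublets with $\Delta=\frac58$.

This model is therefore not rational. The bounds $c/24\le\Delta\le2k$, found in [9] for the non-vacuum primaries of the other four bosonic models, both fail here. They do not follow from unitarity and conformal BMS symmetry alone.

## 6 Conclusion and outlook

We have classified the unitary conformal and superconformal BMS algebras with non-null supertranslations, and realized each of them with free fields. One quartic polynomial restricts the level to nine values, and sums of vertex operators show that all nine occur. The BMS Ising model is the first of five bosonic models. It has unitary extensions with $\mathcal N=1$ and $\mathcal N=2$, and none with larger $\mathcal N$.

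Several questions remain. We have not classified the representations of the four supersymmetric models, or the modular invariant partition functions of the new models. For $\mathcal N\geq1$ we have also not listed the unitary levels at which $M$ is null.

The five bosonic levels $\frac14,\frac13,\frac12,\frac23,\frac34$ are the weights of the nontrivial primaries in the level one $A_1,A_2,D_4,E_6,E_7$ theories of the Mathur–Mukhi–Sen series [18]. Our construction explains this through $k=\frac12|\varpi|^2$. It would be interesting to know whether the coincidence has a meaning in three dimensional conformal gravity.

## Appendix A. Derivation of the operator product expansions

### A.1 Levels and central charge

The subregular $\mathfrak{sl}_2$ grades $\mathfrak g=\mathfrak{osp}(\mathcal N|4)$ with degrees $0,\pm\frac12,\pm1$. The space $\mathfrak g_1$ is even, with $J$-charges $1,0,-1$. The space $\mathfrak g_{1/2}$ is odd and consists of two $\mathfrak{so}(\mathcal N)$ vectors, of $J$-charges $\pm\frac12$.

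We have $h^\vee=3-\frac{\mathcal N}2$ and $\operatorname{sdim}\mathfrak g=\frac12(\mathcal N-4)(\mathcal N-5)$. The grading element $x_0$ and the element $J$ both have squared length $1$, while $(X|X)=-\mathrm{tr}X^2$ on $\mathfrak{so}(\mathcal N)$.

By [15], a current $X$ commuting with the $\mathfrak{sl}_2$ has level

$$
\kappa(X|X)+\operatorname{str}_{\mathfrak g_1}(\operatorname{ad}X)^2+\tfrac12\operatorname{str}_{\mathfrak g_{1/2}}(\operatorname{ad}X)^2 .
$$

This gives $k=\kappa+2-\frac{\mathcal N}4$ and $k_R=-2\kappa-2$.

By [14], the central charge is

$$
c=\frac{\kappa\operatorname{sdim}\mathfrak g}{\tau}-12\kappa(x_0|x_0)-\sum_{j>0}(12j^2-12j+2)\operatorname{sdim}\mathfrak g_j-\tfrac12\operatorname{sdim}\mathfrak g_{1/2}.
$$

With $\operatorname{sdim}\mathfrak g_1=3$ and $\operatorname{sdim}\mathfrak g_{1/2}=-2\mathcal N$ we obtain (2.1).

### A.2 The bosonic algebra

In our notation, the OPE computed in section 5 of [7] reads

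$$
\begin{aligned}
M(x)K(0)\sim{}&\frac{3k^2(1-k)}{x^4}+\frac{3k(1-k)J}{x^3}+\frac{k(k+1)T+(1-2k)JJ+\frac32k(1-k)\partial J}{x^2}\\
&+\frac{(k+1)TJ+\frac12k(k+1)\partial T-JJJ+(1-2k)J\partial J-\frac12(k^2+1)\partial^2J}{x}.
\end{aligned}
$$

Expanding (2.4) reproduces it term by term, using $|TJ\rangle=(J_{-1}L_{-2}+J_{-3})|0\rangle$.

### A.3 The supercurrents

We use two properties of the generators constructed in [15, 16]. They are written in terms of affine currents $J^{(u)}$, with $u\in\mathfrak g_{\le0}$, and free fermions.

- A generator of weight $\frac32$ is $J^{(u)}$, with $u\in\mathfrak g_{-1/2}$, plus terms built from the $\mathfrak g_0$ currents and the fermions. Its coefficients are polynomial in $\kappa$.
- The part of $T$ involving the $\mathfrak g_{-1}$ currents is $-J^{(f)}/\tau$, where $f$ is the nilpotent element of the reduction.

The $\mathfrak g_{-1}$ part of the simple pole between two supercurrents is therefore given by the Lie bracket in $\mathfrak g$. This has two consequences. The coefficients of $M$ and $K$ in $QQ$ and $SS$ are nonzero, so they can be normalized as in (2.2). Also, the coefficient of $T$ in $Q^\pm S^\mp$ is $\tau$ times a nonzero constant, which we absorb into $S^\mp$.

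Now let $\mathcal N=1$ or $2$. The Ward identities of the currents show that

$$
(E_{1/2}F^\pm)^{-1}\,Q^\pm(x)|S^\mp\rangle
$$

is annihilated by all their non-negative modes. Up to weight $2$, the only such states are $|0\rangle$ and $\tilde L_{-2}|0\rangle$. This proves the form (2.5), with $b=\tau$.

To find $a$, apply $L_2$ to the simple pole. On the left side,

$$
L_2Q^\pm_{-1/2}|S^\mp\rangle=\tfrac32Q^\pm_{3/2}|S^\mp\rangle=\tfrac32a|0\rangle .
$$

On the right side we get $\frac12(b\tilde c+a\rho)|0\rangle$, where $\rho=\frac1{4k}+\frac{\delta_{\mathcal N,2}}{k_R}$. Hence $b\tilde c=(3-\rho)a$. Explicitly,

$$
3-\rho=\frac{12k-1}{4k}\quad(\mathcal N=1),\qquad 3-\rho=-\frac{(4k-1)(6k-1)}{4k(1-2k)}\quad(\mathcal N=2).
$$

Comparing with (2.3) gives $a=2kk_R$ wherever $3-\rho\neq0$. Since $a$ is a polynomial in $\kappa$, the same value holds at the remaining levels.
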